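\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remarq}{Remark}

\title{Harmonic diffeomorphisms onto parabolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazet, Rodr\'iguez and Rosenberg conjectured that the unit disk admits no harmonic diffeomorphism onto a complete parabolic plane. We disprove this. The disk is conformally an entire minimal graph over a complete parabolic plane whose curvature satisfies
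$$-\frac{1+o(1)}{r^2\ln r}\le K<0,$$
and the term $o(1)$ cannot be removed. Without the lower bound, every open Riemann surface is such a graph over a complete parabolic surface.

We also prove that the conjecture is true, with no hypothesis on the curvature, when the lengths $L(r)$ of the distance circles of the target satisfy Ahlfors' condition $\int^\infty dr/L(r)=\infty$. A version of this holds for finite topology. It fails for infinite topology, even in curvature $-1$.
\end{abstract}

\maketitle

\section{Introduction}

In 1952, Heinz~\cite{Hei} showed that no harmonic diffeomorphism takes the unit disk onto the Euclidean plane, and he deduced Bernstein's theorem on entire minimal graphs. This raised the question of what a harmonic diffeomorphism remembers of the conformal type. Collin and Rosenberg~\cite{CoRo} found that a parabolic surface can be mapped onto a complete non-parabolic one. In the direction of Heinz's theorem, rigidity was still expected. Mazet, Rodr\'iguez and Rosenberg~\cite{MRR} conjectured that the disk cannot be mapped by a harmonic diffeomorphism onto any complete parabolic plane.

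In this paper we show that the conjecture is false. Every open Riemann surface is conformally an entire minimal graph over a complete parabolic surface of negative curvature, and the vertical projection is then a harmonic diffeomorphism. For the disk, the curvature of the target can be made to satisfy
\begin{equation}\label{eq:milnor}
K<0,\qquad \limsup_{r\to\infty}\,|K|\,r^2\ln r\le 1,
\end{equation}
where $r$ is the distance to a point (Theorem~\ref{th:ex}). So the target is a Hadamard surface of bounded geometry whose curvature decays faster than quadratically. The rate is optimal, since there is no such example with $K\ge-1/(r^2\ln r)$ outside a compact set.

We also prove a Heinz theorem in which curvature plays no role (Theorem~\ref{th:heinz}). Let $L(r)$ and $A(r)$ be the length of the distance circles and the area of the balls of a complete plane. If
$$\int^\infty\frac{dr}{L(r)}=\infty,\qquad\text{in particular if}\qquad\int^\infty\frac{r\,dr}{A(r)}=\infty,$$
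then the disk has no harmonic diffeomorphism onto this plane. These are the classical sufficient conditions for parabolicity~\cite{Ahl,Gri}. Hence the conjecture holds for all rotationally symmetric metrics, and for all metrics bi-Lipschitz to the Euclidean one. If the area growth is quadratic, the Hopf differential is moreover a polynomial (Corollary~\ref{cor:poly}).

With $1+L$ in place of $L$, the theorem holds for every surface of finite topology. Some restriction on the topology is needed. We construct a harmonic diffeomorphism from a non-parabolic surface onto a complete surface of curvature $-1$ with subquadratic area growth (Theorem~\ref{th:inf}).

We now describe earlier work, and what we borrow from it.

\subsubsection*{Minimal graphs.}
The example of Collin and Rosenberg is a parabolic entire minimal graph over the hyperbolic plane. Their construction was carried over to Hadamard surfaces with curvature at most $-1$ in~\cite{GaRo}, and to hyperbolic surfaces of finite topology in~\cite{MRR}.

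On the other hand, a calibration argument bounds the volume of a minimal graph in terms of its base. An entire minimal graph over a manifold with $\int^\infty r\,dr/A(r)=\infty$ is therefore parabolic; see~\cite{LiWa,BCMMPR}. Bianchini, Colombo, Magliaro, Mari, Pucci and Rigoli~\cite{BCMMPR} asked whether parabolicity itself passes from the base to the graph. Theorem~\ref{th:ex} answers this in the negative.

\subsubsection*{Harmonic maps.}
Schoen~\cite{Sch} extended Heinz's theorem to complete targets with $K\ge0$. In~\cite{MRR} the hypothesis was weakened to $\int_{\{r<R\}}K^-\le C\ln(2+R)$. Both proofs use the Bochner formula. The latter hypothesis gives $A(R)=O(R^2\ln R)$, so for finite topology these results follow from Theorem~\ref{th:heinz}. (The result of~\cite{MRR} also allows some surfaces of infinite topology.) For incomplete targets, Alarc\'on and Souam~\cite{AlSo} constructed harmonic diffeomorphisms from circular domains onto the round sphere with at least two punctures.

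A general harmonic diffeomorphism does not come from a minimal graph. Following Wolf~\cite{Wol}, one can view it as a minimal graph with values in a real tree. Our proof of Theorem~\ref{th:heinz} is guided by this picture. It replaces the calibration by a count of trajectories of the Hopf differential. In the examples we choose the source and the Hopf differential first, and the target metric afterwards. The differential used for~\eqref{eq:milnor} comes from a holomorphic function which is bounded outside a spiral tract, in the manner of Mittag-Leffler and Valiron. The rate in~\eqref{eq:milnor} is Milnor's threshold for the type problem~\cite{Mil}.

Section~\ref{sec:prelim} collects the facts we need. The non-existence theorem is proved in Section~\ref{sec:non}. Section~\ref{sec:con} contains the counterexamples to the conjecture, and Section~\ref{sec:inf} the example of infinite topology. One computation is left to the appendix.

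\section{Preliminaries}\label{sec:prelim}

Surfaces are connected, orientable and non-compact, and metrics are smooth. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\subsection{Conformal type}

A surface with compact, possibly empty, boundary is parabolic if each compact set has capacity zero. That is, there are compactly supported Lipschitz functions equal to $1$ on this set with arbitrarily small Dirichlet integral~\cite{Gri}. This is a conformal property of the ends. Logarithmic cut-off functions give the following criterion.

\begin{lem}\label{lem:par}
Suppose that outside a compact set there is a locally Lipschitz function $U$ which tends to $+\infty$ at infinity and satisfies $\int_{\{U\le t\}}|\nabla U|^2=O(t^2)$. Then the surface is parabolic.
\end{lem}

\subsection{Harmonic diffeomorphisms and minimal graphs}

After pulling back the metric, a diffeomorphism defined on a Riemann surface $X$ becomes the identity $X\to(X,g)$. In a conformal coordinate $\zeta$, any metric $g$ can be written uniquely as
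\begin{equation}\label{eq:g}
g=\tfrac14\big(e^{2\omega}+|\phi|^2e^{-2\omega}\big)|d\zeta|^2+\tfrac12\re(\phi\,d\zeta^2),\qquad e^{2\omega}>|\phi|.
\end{equation}
Here $e^{2\omega}|d\zeta|^2$ is a conformal metric, and $\Phi=\phi\,d\zeta^2$ is the Hopf differential (up to a factor $4$). The identity is harmonic if and only if $\Phi$ is holomorphic~\cite{Sam}. We assume this from now on.

Away from its zeros, write locally $\Phi=dz^2$ with $z=x+iy$. Put $w=\omega-\frac12\ln|\phi|$, a globally defined function with values in $(0,\infty]$. Then
\begin{gather}
g=\cosh^2w\,dx^2+\sinh^2w\,dy^2=\sinh^2w\,|dz|^2+dx^2,\label{eq:gw}\\
K=-\frac{w_{xx}+w_{yy}}{\sinh w\cosh w}=-\frac{4e^{-2\omega}\Delta\omega}{1-e^{-4w}}.\label{eq:K}
\end{gather}
The Dirichlet integral of a function $\psi$ for the metric $g$ is
\begin{equation}\label{eq:dir}
\int(\tanh w\;\psi_x^2+\coth w\;\psi_y^2)\,dx\,dy.
\end{equation}
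The metric $g_1=g+dy^2=\cosh^2w\,|dz|^2$ is a continuous conformal metric on $X$. We use $|\Phi|$ both for the flat metric $|dz|^2$ and for its area form. We have
\begin{equation}\label{eq:g1}
g_1\ge g,\qquad g_1\ge|\Phi|,\qquad dA_{g_1}\le dA_g+|\Phi|.
\end{equation}

Suppose that $\Phi=dz^2$ for a holomorphic function $z$ defined on all of $X$. Then $p\mapsto(p,y(p))$ is a harmonic map into $(X,g)\times\R$ which induces $g_1$. So the graph of $y$ is an entire minimal graph over $(X,g)$, conformal to $X$.

\subsection{Trajectories}\label{sec:traj}

Let $\Phi\not\equiv0$. Its vertical trajectories are the maximal curves along which $x$ is constant, and $|dx|$ is a transverse measure for them. We always discard the countably many trajectories which tend to a zero. The $|\Phi|$-area of a set is obtained by integrating the lengths of its vertical slices against $|dx|$. Since $dx^2\le g$, Eilenberg's inequality gives the following.
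\begin{itemize}
\item[(T1)] The vertical trajectories, counted as many times as they meet a closed set $Z$, have transverse measure at most $\mathcal H^1_g(Z)$.
\end{itemize}
On a simply connected Riemann surface we have two more properties.
\begin{itemize}
\item[(T2)] A geodesic arc of $|\Phi|$, in particular a vertical arc, is the unique shortest path between its end points \cite[\S\S14 and 16]{Str}. Hence each vertical trajectory is a properly embedded line.
\item[(T3)] A geodesic arc of $|\Phi|$ minimizes $\int|dx|$ among paths with the same end points.
\end{itemize}
To see (T3), note that by (T2) almost every trajectory which meets the arc crosses it exactly once. Such a trajectory separates the end points, so it meets every competing path.

\section{A non-existence result}\label{sec:non}

Let $(S,g)$ be a complete surface with compact, possibly empty, boundary. Let $r$ be the distance to a fixed point. We put $L(s)=\mathcal H^1_g\{r=s\}$ and $A(s)=\int_0^sL$.

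\begin{thm}\label{th:heinz}
Assume that $S$ has finite topology and that
\begin{equation}\label{eq:ahl}
\int^\infty\frac{ds}{1+L(s)}=\infty.
\end{equation}
Then every Riemann surface which has a harmonic diffeomorphism onto $(S,g)$ is parabolic. If $S$ is a plane, the condition $\int^\infty ds/L(s)=\infty$ suffices.
\end{thm}

By the Cauchy--Schwarz inequality, $\int_R^{2R}ds/(1+L)\ge R^2/(R+A(2R))$. So \eqref{eq:ahl} holds whenever $\int^\infty s\,ds/A(s)=\infty$.

We identify the source $X$ with $S$. If $\Phi\equiv0$, the metric $g$ is conformal and the theorem is Ahlfors' criterion~\cite{Ahl}. So let $\Phi\not\equiv0$. Fix an annular end $E$, bounded by a smooth circle $\Gamma$ in the interior of $S$. Let $\ell\ge1$ be an upper bound for the $|\Phi|$-length of $\Gamma$, and let $d$ be the $|\Phi|$-distance to $\Gamma$ in $E$. Fix $s_0>\max_\Gamma r$. The key point is an area bound which does not depend on the number of zeros of $\Phi$.

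\begin{lem}\label{lem:area}
For $s\ge s_0$ and $D\ge\ell$, we have
$$\int_{E\cap\{r<s,\ d\le D\}}|\Phi|\le12D\,(L(s)+D).$$
\end{lem}

\begin{proof}
The function $d$ is the decreasing limit of the distances to $\Gamma$ in compact subannuli exhausting $E$. So we may replace $E$ by such a subannulus, on whose outer boundary $r>s$. Let $\gamma$ be a $|\Phi|$-shortest path between its two boundary circles. It is a simple geodesic arc. Cutting along $\gamma$ gives a closed disk $Q$, which we lift to the universal cover of $X$.

Let $N=Q\cap\{d\le D\}$. Each point of $N$ is joined to the side $\Gamma$ by a path in $Q$ of length at most $D$: follow a shortest path, and follow $\gamma$ as soon as you meet it. So any two points of $N$ are joined in $Q$ by a path of length at most $2D+\ell\le3D$.

Consider the maximal vertical arcs in $\operatorname{int}Q\cap\{r<s\}$ which meet $N$. By (T2), each of them meets $N$ in a set of length at most $3D$. Each has two ends, which lie on $\Gamma$, on $\{r=s\}$, or on one of the two copies of $\gamma$.

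The ends on $\Gamma$ have transverse measure at most $\ell$. By (T1), those on $\{r=s\}$ have measure at most $2L(s)$. Let $p$ and $q$ be two ends on the same copy of $\gamma$. They are joined by two vertical arcs together with a path of length at most $3D$. By (T3), the part of $\gamma$ between $p$ and $q$ has $\int|dx|\le3D$. So the ends on each copy of $\gamma$ have measure at most $3D$.

The family of arcs therefore has measure at most $\frac12(\ell+2L(s)+6D)\le L(s)+4D$. Multiplying by $3D$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heinz}]
Put $F(s)=\int_{s_0}^s(\ell+L)^{-1}$ for $s\ge s_0$, and $F=0$ on $[0,s_0]$. By~\eqref{eq:ahl}, $F$ tends to infinity. Let $m_k=2^k\ell$ for $k\ge0$. For $t\ge0$, let $m(t)$ be the largest $m_k$ such that $\ell+L\ge m_k$ almost everywhere on $\{F>t\}$. The function $m$ is non-decreasing. For each $t$ there is an $s$ with $F(s)>t$ and $L(s)<2m(t)$.

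Let $G$ be the inverse function of $D(t)=\ell+\int_0^tm$, extended by $0$ on $[0,\ell]$. On $E$ we define the proper function
$$U=\max\big(F(r),G(d)\big).$$
Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:sub}
\int_{\{U\le t\}}|\Phi|\le12D(t)\big(2m(t)+D(t)\big).
\end{equation}

Where $U=G(d)$, the energy density of $U$ on $X$ is at most $m(U)^{-2}|\Phi|$, by conformal invariance. Where $U=F(r)$, it is at most $F'(r)^2(dA_g+|\Phi|)$ by~\eqref{eq:g1}, and $F'(r)\le1/m(U)$ almost everywhere. The coarea formula gives $\int_{\{F(r)\le t\}}F'(r)^2dA_g\le t$. Hence
$$\int_{\{U\le t\}}|\nabla U|_{g_1}^2dA_{g_1}\le t+\int_{\{U\le t\}}m(U)^{-2}|\Phi|.$$

Let $J_k=[0,t]\cap\{m=m_k\}$ and $a_k=m_k^{-1}\big(\ell+\sum_{j\le k}m_j|J_j|\big)$. By~\eqref{eq:sub}, the set $\{U\in J_k\}$ contributes at most $12a_k(2+a_k)$ to the last integral. Since $\sum_ka_k\le2+2t$, the total is $O(t^2)$. This holds on each end, so $X$ is parabolic by Lemma~\ref{lem:par}.

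Finally, let $S$ be a plane. Take a horizontal arc of $|\Phi|$-length $c>0$. By (T2), the vertical trajectories through it are distinct, and they all meet $\{r=s\}$ when $s$ is large. By (T1), $L(s)\ge c$ for these $s$. So $\int^\infty ds/L=\infty$ implies~\eqref{eq:ahl}.
\end{proof}

\begin{remarq}
For a rotationally symmetric annular end $dr^2+f(r)^2d\theta^2$, the condition $\int^\infty dr/(1+f)=\infty$ is also necessary. Indeed, the identity map from the metric $dr^2+(1+f^2)d\theta^2$ is harmonic. This metric is parabolic exactly when the integral diverges.
\end{remarq}

The harmonic diffeomorphisms onto the Euclidean plane are affine, so their Hopf differentials are constant. Part of this rigidity also survives.

\begin{cor}\label{cor:poly}
Let $(S,g)$ be a complete plane with $A(s)\le\pi\Theta s^2$ for large $s$. Then the source of any harmonic diffeomorphism onto $(S,g)$ is $\C$. Its Hopf differential is zero or a polynomial of degree at most $10\Theta-2$.
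\end{cor}

\begin{proof}
The source is $\C$ by Theorem~\ref{th:heinz}. Assume $\Phi\not\equiv0$. Let $d$ be the $|\Phi|$-distance to $0$ and let $U=\max(r,d)$. Let $W_R$ be the union of $\{U\le R\}$ and the bounded components of its complement. For $R$ large, choose $s\in(R,2R)$ with $L(s)\le4\pi\Theta R$.

If a vertical trajectory meets $W_R$, its first and last points in $W_R$ lie in $\{U\le R\}$. So it has length at most $2R$ in $W_R$, and it meets $\{r=s\}$ at least twice. By (T1),
$$\int_{W_R}|\Phi|\le RL(s)\le4\pi\Theta R^2.$$
By~\eqref{eq:g1}, the set $\{U\le R\}$ has $g_1$-area at most $5\pi\Theta R^2$, and $|\nabla U|_{g_1}\le1$. Using $\ln U$ as a test function, we see that the capacity of the unit disk in $W_R$ is at most $(10\pi\Theta+o(1))/\ln R$.

Let $\rho$ be the distance from $0$ to the complement of $W_R$. By Gr\"otzsch's theorem, this capacity is at least $2\pi/\ln(4\rho)$. So $R\le\rho^{5\Theta+o(1)}$, and $\int_{\{|\zeta|<\rho\}}|\phi|\le\rho^{10\Theta+o(1)}$. The Cauchy estimates finish the proof.
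\end{proof}

\section{Construction of harmonic diffeomorphisms}\label{sec:con}

This section is devoted to the following result.

\begin{thm}\label{th:ex}
Let $X$ be an open Riemann surface.
\begin{enumerate}
\item There are a complete parabolic surface $\Sigma$ of negative curvature and an entire minimal graph in $\Sigma\times\R$ which is conformal to $X$. In particular, there is a harmonic diffeomorphism from $X$ onto $\Sigma$.
\item If $X$ is the unit disk, or the interior of any compact bordered Riemann surface, then $\Sigma$ can be chosen to satisfy~\eqref{eq:milnor}.
\end{enumerate}
\end{thm}

If $K\ge-1/(r^2\ln r)$ outside a compact set, comparison gives $L(r)=O(r\ln r)$, and Theorem~\ref{th:heinz} applies. This is why the second statement is optimal.

In both parts we take $\Sigma=(X,g)$, where $g$ has the form~\eqref{eq:g} with $\Phi=dz^2$ and $z$ is a holomorphic function on $X$.

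\subsection{Arbitrary open Riemann surfaces}

\begin{proof}[Proof of Theorem~\ref{th:ex}(1)]
Fix a complete conformal metric $g_0$ of negative curvature on $X$. One is obtained by multiplying any complete conformal metric by the exponential of a sufficiently subharmonic positive function.

Exhaust $X$ by smooth compact domains $X_n$ whose complements have no relatively compact component. Let $b_n$ be the number of boundary circles of $X_n$. In $\operatorname{int}X_{n+1}\setminus X_n$, choose $nb_n$ closed annuli parallel to each of these circles, all pairwise disjoint. We take each annulus of the form $\{|\re\zeta|\le\delta\}\subset\C/i\Z$, with $\delta<1/10$ depending on the annulus. It contains the rectangles
$$R_k=\{k\delta\le\im\zeta\le1-k\delta\}\quad(k=1,3),\qquad H=\{|\im\zeta|\le2\delta\}.$$

By Runge's theorem, applied inductively along the exhaustion, there is a holomorphic function $z$ on $X$ such that $\|z/\Lambda-\zeta\|_{C^1(R_1)}<\delta/4$ in every annulus. The constant $\Lambda$ depends on the annulus. We take it so large that $g_0\le\frac12\delta^2|dz|^2$ on $R_1$. The rectangles $R_3$ and $H$ are disjoint. So a second application gives a holomorphic $1$-form $\beta$ with $|\beta|^2\le\frac12\delta^2|dz|^2$ on each $R_3$, and $|\beta|\ge|dz|$ on each $H$. Put
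$$g=g_0+|\beta|^2+dx^2.$$

This metric is complete, and its Hopf differential is $dz^2$. Write $g_0+|\beta|^2=\rho^2|d\zeta|^2$. Then~\eqref{eq:gw} gives $e^\omega=\rho+(\rho^2+|z'|^2)^{1/2}$. A sum of log-subharmonic functions is log-subharmonic, and strictly so if one positive term is. Hence $\Delta\omega>0$, and $K<0$ by~\eqref{eq:K}.

In one annulus, let $v$ equal $x/\Lambda$ outside $H$ and $\re\zeta$ outside $R_1$. In between, interpolate with a cut-off function of $\im\zeta$. Let $\psi$ be $\frac12+v/\delta$, truncated to $[0,1]$. It equals $0$ on one boundary circle and $1$ on the other. Its Euclidean gradient is at most $C/\delta$.

We estimate its energy with~\eqref{eq:dir}. On $H$ we have $\coth w\le\sqrt2$. Outside $H$ we have $\psi_y=0$, and on $R_3$ we also have $\tanh w\le\delta$. The rectangle $R_3$ has Euclidean area $O(\delta)$, and the rest of the annulus has area $O(\delta^2)$. So the $g$-energy of $\psi$ is at most an absolute constant $C'$.

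Now take the function which equals $1$ on $X_n$ and drops by $1/(nb_n)$ in this way across each annulus of $X_{n+1}\setminus X_n$. It has compact support, and its energy is at most $C'/n$. So $g$ is parabolic.
\end{proof}

Runge's theorem gives no lower bound for the curvature. The second part therefore needs an explicit construction, which occupies the rest of the section. We will make $w$ very small along a ray which spirals to the boundary of $X$. Its consecutive turns are close together in $X$, but they stay conformally far apart for $g$.

\subsection{A spiral tract}

Let $X$ be the interior of a compact bordered surface, contained in a larger open Riemann surface $X'$. We do the same construction near each boundary circle. Choose a coordinate $\zeta$ in which this circle is $\{|\zeta|=1\}$ and $X$ is $\{|\zeta|<1\}$. All asymptotic statements are uniform as $|\zeta|\to1$, and we shrink the collar when necessary. Put
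$$\zeta=e^{is},\qquad T=\frac1{\im s},\qquad B(s)=\frac{T-\re s}{2\pi}.$$
Thus $T\sim1/(1-|\zeta|)$ and $B(s+2\pi)=B(s)-1$. For $\re s$ large, define $t=s+O(1/s)$ and $\xi$ by
$$s=t+\frac it,\qquad \xi=\exp(e^t)=\tau+i\sigma=|\xi|e^{i\theta}.$$

Conversely, consider the sector $\boT=\{|\xi|>R_0,\ |\theta|<3\}$ with $R_0$ large, and set $t=\ln\ln\xi$. There $\im t=O(e^{-\re t})$, so $T=\re t+o(1)$ and $B=o(1)$. Hence $\xi\mapsto\zeta$ is injective. We regard $\boT$ as a subset of $X$, with conformal coordinate $\xi$. It spirals to the boundary, and
$$|d\xi/d\zeta|\sim|\xi|\ln|\xi|.$$
Its \emph{axis} $\{\theta=0\}$ is the curve $\{B=0\}$. In $\boT$, the functions $B$ and $\sigma$ have opposite signs. We write $\boT(\alpha)$ for the part of $\boT$ where $|\theta|\le\alpha$.

Let $\chi$ be the product of a cut-off function of $|\xi|$ and one of $\theta$. We take it supported in $\boT$, and equal to $1$ on $\boT(2)\cap\{|\xi|\ge2R_0\}$. For $2\le|\theta|\le3$ we have $|e^\xi|\le e^{-|\xi|/3}$, while each derivative in $\zeta$ costs only a power of $|\xi|$. So $e^\xi\bar\partial\chi$, extended by zero, is a smooth form on $X'$. Solving the $\bar\partial$-equation on $X'$, for all boundary circles at once, we get $b\in C^\infty(X')$ such that
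\begin{equation}\label{eq:z}
z=i\chi e^\xi+b
\end{equation}
is holomorphic on $X$.

We also need to extend $\ln|\xi|$ to the whole collar.

\begin{lem}\label{lem:V}
There is a smooth function $V$ on the collar which equals $\ln|\xi|$ on $\boT$ and satisfies, in the coordinate $\zeta$,
$$V\to\infty,\qquad|\nabla V|\to\infty,\qquad|\nabla^2V|=o(|\nabla V|^2).$$
\end{lem}

\begin{proof}
Let $\kappa\ge0$ be smooth, supported in $(-1,1)$, equal to $1$ near $0$, and such that $\sum_{k\in\Z}\kappa(\cdot+k)=1$. Put
$$V(\zeta)=\sum_{e^{is}=\zeta}\kappa(B(s))\re e^{t(s)}.$$
On $\boT$ this is $\re e^t=\ln|\xi|$. There are at most two non-zero terms. In each of them $\re t=T+O(1)$ and $\im t=o(1)$. So $V\asymp e^T$ and $|\nabla^2V|=O(T^4e^T)$. The bounded vector field $\partial_{\re s}-T^{-2}\partial_{\im s}$ annihilates $B$, and it sends $\re e^t$ to $(1+o(1))\re e^t$. So $|\nabla V|\ge ce^T$.
\end{proof}

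\subsection{The metric}

Choose a smooth concave function $a$ on $[0,\infty)$ such that
$$a(\theta)=\cos\theta+\sin\theta+\theta^4\ \text{ on }[0,\tfrac15],\qquad a=a(2)\ \text{ on }[2,\infty),$$
and $a+a''>0$ on $(0,\infty)$. This is possible. At $\theta=\frac15$ we have $a>1$, $0<a'<1$ and $-1<a''<0$, so we can extend $a''$ with values in $[-1,0]$ until $a'$ vanishes. The function $a$ is non-decreasing. Put
$$\Omega=|\xi|\,a(|\theta|)\ \text{ on }\boT,\qquad\Omega=a(2)e^V\ \text{ outside }\boT.$$
This function is smooth away from the axis. On $\boT(\frac15)$ it equals $\tau+|\sigma|+|\xi|\theta^4$.

We now replace the term $|\sigma|$ by a smooth positive function $w_0$. Let
$$h(q)=q\ln^2q,\qquad f(p)=p\,h(\ln p)=p\ln p\,(\ln\ln p)^2.$$
On $\boT(\frac15)$ we set
\begin{gather}
\lambda=\ln\tau,\qquad n=\sqrt{\sigma^2+\lambda^3e^{-2\tau}},\qquad\rho=n+\lambda^2e^{-\tau},\notag\\
P=\rho e^\tau,\qquad q=\ln P,\qquad w_0=\frac{f(P)}{f(e^\tau)}=\rho\,\frac{h(q)}{h(\tau)}.\label{eq:w0}
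\end{gather}
Notice that $P\ge\lambda^2$, so $q\to\infty$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:tech}
The following estimates hold on $\boT(\frac15)$.
\begin{enumerate}
\item[(i)] $\dfrac{1+o(1)}{\rho^2q}\le\dfrac{\partial_\sigma^2w_0}{w_0}\le\dfrac{1+o(1)}{n^2q}$.
\item[(ii)] $\partial_\tau^2w_0=o(\partial_\sigma^2w_0+\sigma^2\tau^{-3})$.
\item[(iii)] If $|\sigma|\ge1$, then $w_0\sim|\sigma|$ and $\partial w_0/\partial|\sigma|\to1$. If $|\sigma|\le1$, then $w_0=|\sigma|+o(1)$ and $\sigma^2\le Cw_0$.
\item[(iv)] If $|\theta|\ge\frac1{20}$, the derivatives of order $k\le2$ of $w_0-|\sigma|$ in $(\tau,\sigma)$ are $O(\tau^{-k}\ln\tau)$.
\end{enumerate}
\end{lem}

We define $\omega$ on the collar by
$$\omega=\begin{cases}\ln|dz/d\zeta|+w_0+|\xi|\theta^4&\text{on }\boT(\frac1{10}),\\ \Omega&\text{outside }\boT(\frac15),\end{cases}$$
and we interpolate between the two expressions with a cut-off function of $\theta$. Then $\omega$ is smooth and tends to infinity.

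On $\boT(\frac1{10})$ we have $w=w_0+|\xi|\theta^4>0$. By Lemma~\ref{lem:tech}(i) and (ii),
\begin{equation}\label{eq:lap}
\Delta_\xi w=(1+o(1))\Big(\partial_\sigma^2w_0+\frac{12\theta^2+\theta^4}{|\xi|}\Big)>0.
\end{equation}
Let $\boO$ be the closure of the complement of $\boT(\frac1{20})$ in the collar.

\begin{lem}\label{lem:out}
On $\boO$ we have $w\to\infty$ and, in the coordinate $\zeta$,
$$|\nabla\omega|\to\infty,\qquad|\nabla^2\omega|=o(|\nabla\omega|^2),\qquad0<\omega\Delta\omega\le(1+o(1))|\nabla\omega|^2.$$
\end{lem}

\begin{proof}
Outside $\boT$, the derivative $dz/d\zeta$ is bounded, and everything follows from Lemma~\ref{lem:V}.

The function $\ln|dz/d\zeta|-\tau$ is harmonic and $O(\ln|\xi|)$ on $\boT(1)$. Together with Lemma~\ref{lem:tech}(iv), this shows that on $\boT\cap\boO$ the $\xi$-derivatives of order $k\le2$ of $\omega-\Omega$ are $O(|\xi|^{-k}\ln|\xi|)$. Therefore
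$$|\nabla_\xi\omega|^2=a^2+a'^2+o(1),\qquad\omega\Delta_\xi\omega=a(a+a'')+o(1),\qquad\nabla^2_\xi\omega=O(1/|\xi|).$$
We have $a''\le0$, and $a+a''$ has a positive lower bound on $[\frac1{20},3]$. Also $\xi''(\zeta)/\xi'(\zeta)^2\to0$. This gives the three estimates. Finally $|dz/d\zeta|\le C(1+|\xi|^2e^\tau)$ and $\Omega\ge a(\frac1{20})|\xi|$. Since $a(\frac1{20})>1$, we get $w\to\infty$.
\end{proof}

So $\omega$ is strictly subharmonic and $e^\omega>|dz/d\zeta|$ on the collars. To extend it, take a conformal metric $e^{2\omega_*}|d\zeta|^2$ of negative curvature on $X'$. Replace $\omega$ by a regularized maximum of $\omega$ and $\omega_*+C$, and use $\omega_*+C$ outside the collars. For $C$ large, both properties then hold on all of $X$. Since $\omega\to\infty$, nothing changes near the boundary.

Formula~\eqref{eq:g} with $\Phi=dz^2$ now defines a metric $g$ on $X$, and $K<0$ by~\eqref{eq:K}.

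\begin{lem}\label{lem:compl}
The metric $g$ is complete. On $\boT(\frac1{10})$,
\begin{equation}\label{eq:model}
g=(1+o(1))\big[\,d(e^\tau\sin\sigma)^2+e^{2\tau}\sinh^2w\,|d\xi|^2\big].
\end{equation}
\end{lem}

\begin{proof}
On $\boT(\frac1{10})$ we have $|dz|\sim e^\tau|d\xi|$ and $w_0e^\tau=f(P)/(\tau\lambda^2)\ge1/\tau$. So $\sinh w\,|dz|\ge c\lambda|d\zeta|$, where $\lambda\asymp e^T$. In particular $db$ is negligible in~\eqref{eq:gw}, which proves~\eqref{eq:model}. On $\boO$ we have $g\sim\frac14e^{2\omega}|d\zeta|^2$ and $\omega\ge T$. So $g\ge ce^{2T}|d\zeta|^2$ on the whole collar, and $g$ is complete.
\end{proof}

\subsection{The curvature}

\begin{prop}\label{prop:curv}
The metric $g$ satisfies~\eqref{eq:milnor}.
\end{prop}

\begin{proof}
We begin with $\boT(\frac1{10})$. On the axis $P\le2\lambda^2$, and the length element is asymptotic to
$$w_0e^\tau d\tau=f(P)\lambda^{-2}d\lambda=O(\ln^2\lambda)\,d\lambda.$$
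So $r=o(\lambda^{3/2})$ on the axis. Moving away from it with $\tau$ fixed, and using~\eqref{eq:K}, we obtain
\begin{equation}\label{eq:r}
r\le o(\lambda^{3/2})+(1+o(1))e^\tau\!\int_0^{|\sigma|}\!\cosh w\,d\sigma,\qquad|K|\sim\frac{e^{-2\tau}\Delta_\xi w}{\sinh w\cosh w}.
\end{equation}
It is enough to consider divergent sequences along which $|\sigma|$ has a limit $\sigma_*\in[0,\infty]$. We use \eqref{eq:lap}, \eqref{eq:r} and Lemma~\ref{lem:tech}.

\emph{Case $\sigma_*=0$.} Here $r\le(1+o(1))ne^\tau$, so $\ln r\le q+o(1)$. Thus
$$|K|r^2\ln r\le(1+o(1))\,n^2q\,\frac{\partial_\sigma^2w_0+C\sigma^2\tau^{-3}}{w_0}\le1+o(1).$$

\emph{Case $0<\sigma_*<\infty$.} Here $r\le(1+o(1))e^\tau\sinh\sigma_*$ and $\Delta_\xi w\sim1/(\sigma_*\tau)$. The upper limit of $|K|r^2\ln r$ is at most $\tanh\sigma_*/\sigma_*<1$.

\emph{Case $\sigma_*=\infty$.} We have $\partial w/\partial|\sigma|\ge1-o(1)$ for $|\sigma|\ge1$, so
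\begin{equation}\label{eq:r2}
r\le(1+o(1))e^\tau\sinh w.
\end{equation}
In particular $\ln r\le2\tau$. So $|K|r^2\ln r\le(2+o(1))\tau\Delta_\xi w\le26\theta^2+o(1)<1$.

It remains to treat a point $p$ outside $\boT(\frac1{10})$. On $\boO$, put $Y=e^\omega/(2|\nabla\omega|)$. By Lemma~\ref{lem:out}, along a gradient line of $\omega$ we have $d\ln Y=(1+o(1))d\omega$. So the $g$-length element of this line is $(1+o(1))|dY|$.

Fix $\eps>0$, and then a large level $\omega_\eps$. Descend from $p$ along the gradient line, until the first point $p'$ where $\omega=\omega_\eps$ or $|\theta|=\frac1{20}$. Then
$$r(p)\le(1+\eps)Y(p)+r(p').$$
In the first case, $r(p')$ is bounded in terms of $\eps$. In the second case, \eqref{eq:r2} gives $r(p')\le CY(p')$. Moreover the line has crossed the sector $\frac1{20}\le|\theta|\le\frac1{10}$, so $\omega$ has dropped by at least $c|\xi(p')|$. Thus $r(p')\le\eps Y(p)$ if $\omega_\eps$ is large enough.

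Since $r(p)\to\infty$, it follows that $r\le(1+o(1))Y$ outside $\boT(\frac1{10})$. In particular $\ln r\le\omega$ there. By~\eqref{eq:K} and Lemma~\ref{lem:out},
$$|K|r^2\ln r\le(1+o(1))\frac{\omega\Delta\omega}{|\nabla\omega|^2}\le1+o(1).\qedhere$$
\end{proof}

\subsection{The conformal type}

\begin{prop}\label{prop:type}
The metric $g$ is parabolic.
\end{prop}

\begin{proof}
Let $\boS=\boT(\frac1{10})\cap\{|\sigma|\le1\}$. We construct a function $U$ as in Lemma~\ref{lem:par}.

Outside $\boS$, let $U=\re s$, where $s$ is the determination with $0<B(s)<1$. Then $U=T+O(1)$. This function is a branch of $\arg\zeta$, so its Euclidean Dirichlet integral is finite. Since $w\ge\frac12$ outside $\boS$, its $g$-energy is finite by~\eqref{eq:dir}. In terms of the function $s=s(\xi)$ on $\boT$, its boundary values are $\re s-2\pi$ on $\{\sigma=1\}$ and $\re s$ on $\{\sigma=-1\}$.

To extend $U$ to $\boS$, put
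$$u=|\sigma|e^\tau,\qquad R=\min\big(u+f(\lambda),e^\tau\big),\qquad\nu=\ln\ln R,\qquad F=\re s-\ln\lambda.$$
We have $\nu\le\lambda$, with equality on $\{|\sigma|=1\}$. We also have $\nu\to\infty$, and $\nu<\lambda/2$ where $u\le\lambda^2$. The function $F$ vanishes on the axis, and its derivatives of order $k=1,2$ in $(\tau,\sigma)$ are $O(\tau^{-k})$. So
\begin{equation}\label{eq:U}
U=F+\ln\nu-\pi-\pi\sgn(\sigma)\,(2\nu/\lambda-1)^+
\end{equation}
is a locally Lipschitz extension. It satisfies $U=\ln\nu+O(1)$ on $\boS$, so it tends to infinity.

On $\boS$ we have $\sigma^2\le Cw_0$. Hence $w\asymp w_0$ and $\tan\sigma-\sigma=O(w_0)$. So~\eqref{eq:model} gives, on each side of the axis,
\begin{equation}\label{eq:strip}
g\asymp e^{2\tau}\big[(d\sigma+\sigma\,d\tau)^2+w_0^2\,d\tau^2\big]=du^2+G^2d\lambda^2,\qquad G=\frac{f(P)}{\lambda^2}.
\end{equation}
The energy of $F$ is therefore at most a constant times
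$$\int_{\boS}\Big(w_0F_\sigma^2+\frac{(F_\tau-\sigma F_\sigma)^2}{w_0}\Big)d\sigma\,d\tau.$$
This is finite, because $F_\sigma=O(1/\tau)$ and $F_\tau=O(|\sigma|/\tau^2)$.

We claim that $|\nabla R|_g\le C$. Where $R<e^\tau$, this follows from $G\ge f(\lambda^2)/\lambda^2\ge cf'(\lambda)$. Where $R=e^\tau$, we have $|\sigma|\ge\frac12$, so $|\nabla R|_g\asymp1/w_0\le C$. It follows that
$$|\nabla\ln\nu|_g\le C\nu/f(R).$$
The last term of~\eqref{eq:U} is supported where $\lambda\asymp\nu$ and $u\ge\lambda^2$. There $P\asymp R$, so $|\nabla\ln\lambda|_g\asymp\lambda/f(P)\asymp\nu/f(R)$. Hence the gradient of this term obeys the same bound. It remains to integrate $\nu^2/f(R)^2$.

Where $u\le\lambda^2$, we have $G\asymp f'(\lambda)$. With $v=f(\lambda)$, the metric is comparable to $du^2+dv^2$, and $R=u+v$. The integrand is $(R\ln R)^{-2}$, and its integral is finite.

Where $u\ge\lambda^2$, we have $P\asymp R\asymp u$ and $\lambda\ge\nu\ge\ln\ln u$. The integral over the part where $\nu\le N$ is at most a constant times
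$$\int^{e^{e^N}}\frac{(\ln\ln u)^2}{f(u)}\int_{\ln\ln u}^\infty\frac{d\lambda}{\lambda^2}\,du=\int^{e^{e^N}}\frac{du}{u\ln u\,\ln\ln u}=O(\ln N).$$
Altogether $\int_{\{U\le k\}}|\nabla U|_g^2\,dA_g=O(k)$, and Lemma~\ref{lem:par} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}(2)]
By Lemma~\ref{lem:compl} and Propositions~\ref{prop:curv} and~\ref{prop:type}, the surface $\Sigma=(X,g)$ is complete, is parabolic and satisfies~\eqref{eq:milnor}. The Hopf differential is $dz^2$, with $z$ given by~\eqref{eq:z}. So the graph of $\im z$ is an entire minimal graph over $\Sigma$, conformal to $X$.
\end{proof}

\section{An example of infinite topology}\label{sec:inf}

By~\cite{MRR}, a harmonic diffeomorphism onto a complete hyperbolic surface of finite area has a parabolic source. This does not extend to parabolic surfaces of curvature $-1$, even under~\eqref{eq:ahl}.

\begin{thm}\label{th:inf}
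There is a harmonic diffeomorphism from a non-parabolic Riemann surface of genus zero onto a complete surface of curvature $-1$ with $A(r)=O(r^{\log_23})$. In particular, the target is parabolic.
\end{thm}

\begin{proof}
Take two copies of the cylinder $\{|x|\le1\}\subset\C/i\Z$, slit them along $[0,i/2]$, and glue them crosswise. The result $Z$ is a sphere with four holes. Two boundary circles lie over $x=1$ and two over $x=-1$.

Orient the rooted $4$-regular tree so that each vertex has two incoming and two outgoing edges. Put a copy of $Z$ at each vertex. Replace each of the $4\cdot3^{n-1}$ edges of generation $n\ge1$ by a cylinder $\{0\le x\le2^n\}\subset\C/i\Z$, and glue by translations. We obtain a Riemann surface $X$ of genus zero, with the holomorphic differential $\Phi=dz^2$.

Let $\psi$ have compact support and equal $1$ on the root piece. Consider its mean values on the gluing circles. Across a cylinder of generation $n$, the square of their difference is at most $2^n$ times the energy of $\psi$ on this cylinder. Across a copy of $Z$, the same holds with a constant in place of $2^n$, by the Poincar\'e inequality. We sum along each ray from the root, average over the rays, and apply the Cauchy--Schwarz inequality. This gives
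$$1\le C\Big(\sum_n2^n3^{-n}\Big)\int_X|\nabla\psi|^2.$$
So $X$ is not parabolic.

For every holomorphic $\phi$ on the disk, the equation
$$\Delta\omega=\tfrac14\big(e^{2\omega}-|\phi|^2e^{-2\omega}\big)$$
has a unique solution such that $e^{2\omega}>|\phi|$ and $e^{2\omega}|d\zeta|^2$ is complete~\cite{Wan,WaAu}. We apply this on the universal cover of $X$. By uniqueness, the solution descends to $X$. The metric $g$ of~\eqref{eq:g} then has curvature $-1$, by~\eqref{eq:K}.

Where $e^{2\omega}\ge2|\phi|$, we have $\Delta\omega\ge\frac18e^{2\omega}$. Comparison with a large multiple of the Poincar\'e metric of a coordinate disk thus bounds $\omega$ locally from above, in terms of a bound for $|\phi|$. So on the copies of $Z$ the $g$-area is uniformly bounded, and $w\le C$ on their boundaries.

On a cylinder, $\Delta w=\sinh w\cosh w\ge w$. The maximum principle gives the usual decay $w\le C(e^{-x}+e^{x-2^n})$; compare~\cite{Min}. So the cylinders also have uniformly bounded $g$-area.

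Since $g\ge dx^2$, a path which crosses a cylinder of generation $n$ has length at least $2^n$. Hence $g$ is complete and $A(2^n)=O(3^n)$.
\end{proof}

\appendix
\section{A technical lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tech}]
Let $\delta=\lambda^{3/2}e^{-\tau}$ and $j=h'/h$. Then $j(q)\sim1/q$ and $j^{(k)}(q)=O(q^{-k-1})$. On $\boT(\frac15)$ we have $\rho\le\tau$, so $q=\tau+\ln\rho\le2\tau$.

(i) Differentiating~\eqref{eq:w0}, with $j=j(q)$, we get
\begin{equation}\label{eq:ds}
\frac{\partial_\sigma w_0}{w_0}=(1+j)\frac{\rho_\sigma}\rho,\qquad
\frac{\partial_\sigma^2w_0}{w_0}=(1+j)\frac{\rho_{\sigma\sigma}}\rho+(j+j^2+j')\frac{\rho_\sigma^2}{\rho^2}.
\end{equation}
Since $\rho_\sigma=\sigma/n$ and $\rho_{\sigma\sigma}=\delta^2/n^3$, this gives
$$\frac{\partial_\sigma^2w_0}{w_0}=(1+o(1))\Big(\frac{\delta^2}{n^3\rho}+\frac{\sigma^2}{n^2\rho^2q}\Big).$$
The lower bound follows from $n\le\rho q$ and $\sigma^2+\delta^2=n^2$. For the upper bound, the second term is at most $1/(n^2q)$. The first is $o(1/(n^2q))$, because $P\ge\lambda^2$ gives
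$$\frac{\delta^2q}{n\rho}\le\frac{\delta q}\rho=\lambda^{3/2}\,\frac{\ln P}P\le\frac{2\ln\lambda}{\sqrt\lambda}.$$

(ii) Let $\eta=\lambda^2e^{-\tau}/\rho\le1$. Both $\rho_\tau/\rho$ and $\rho_{\tau\tau}/\rho$ are $O(\eta)$, and
$$\partial_\tau\ln w_0=(1+j(q))\,\rho_\tau/\rho+j(q)-j(\tau).$$
Hence
$$\partial_\tau^2w_0/w_0=O\big(\eta+|j'(q)-j'(\tau)|+|j(q)-j(\tau)|^2\big).$$
If $\rho\le1$, this is $O(\eta+q^{-2})$, which is $o(1/(\rho^2q))$. If $\rho\ge1$, then $0\le q-\tau\le\ln\tau$, and it is $O(\tau^{-3}\ln\tau)$. For $\rho\le\sqrt\tau$ this is again $o(1/(\rho^2q))$. In these cases we conclude by (i). For $\rho\ge\sqrt\tau$ we have $w_0\sim|\sigma|$, so
$$\partial_\tau^2w_0=O(|\sigma|\tau^{-3}\ln\tau)=o(\sigma^2\tau^{-3}).$$

(iii) If $\rho\ge1/\tau$, then $h(q)/h(\tau)\to1$. If $\rho\le1/\tau$, then $w_0\le\rho$. With~\eqref{eq:ds}, this proves everything except the inequality $\sigma^2\le Cw_0$. If $e^{-\tau/2}\le\rho\le2$, then $q\ge\tau/2$ and $w_0\ge c\rho$. If $\rho\le e^{-\tau/2}$, then $w_0\ge\rho/h(\tau)\ge\rho^2$. As $|\sigma|\le\rho$, the inequality follows.

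(iv) Here $|\sigma|\asymp\tau$. The difference $\rho-|\sigma|$ and its derivatives are exponentially small. Up to errors of this kind,
$$w_0=|\sigma|\exp\int_0^{\ln|\sigma|}j(\tau+v)\,dv.$$
The derivatives of order $k\le2$ of the integral are $O(\tau^{-k-1}\ln\tau)$, which gives the result.
\end{proof}

\end{document}
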